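\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\cO{\mathcal{O}}
\def\cM{\mathcal{M}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\GL{\mathrm{GL}}
\def\pz{\partial_{z}}
\def\pt{\partial_{t}}
\def\dt{\Delta_{t}}

\begin{document}
\title{A short proof of the parameterized density theorem.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 34M15, 12H20, 34M40.}

\begin{abstract}
We give a short proof of Dreyfus's density theorem: for a linear differential system with parameters, the monodromy, the exponential torus and the Stokes operators generate a Kolchin-dense subgroup of the local parameterized differential Galois group. A compactness argument replaces the study of Borel and Laplace transforms with parameters, and Cramer's rule replaces the parameterized Galois correspondence.
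\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Consider a system $\pz Y=A(z)Y$ of $m$ linear equations with a pole at $0$. Its differential Galois group over the convergent Laurent series is an algebraic subgroup of $\GL_m(\C)$, and analysis supplies enough of its elements to determine it. By a theorem of Schlesinger, the monodromy generates a Zariski-dense subgroup when the singularity is regular. By a theorem of Ramis, the same holds in general once the exponential torus and the Stokes operators are added; see \cite{VdPS}, Chapter~8.

When $A$ also depends on parameters $t=(t_1,\dots,t_n)$ in a polydisc $U$, the Galois group of Cassidy and Singer \cite{CS} records the relations between the solutions and all their $t$-derivatives. The relevant topology is then that of Kolchin, defined by differential polynomials. Mitschi and Singer \cite{MS} extended Schlesinger's theorem to this setting, and Dreyfus (\cite{D}, Theorem~2.20) extended that of Ramis. Our purpose is to reprove the latter result.

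\medskip
\noindent\textbf{Theorem (see Theorem \ref{main} below).}
\textit{The parameterized monodromy, exponential torus and Stokes matrices belong to the parameterized differential Galois group, and generate a Kolchin-dense subgroup of it.}
\medskip

The proof in \cite{D} has an analytic half and an algebraic half. The first shows that summation commutes with the $t$-derivations, by following the parameters through iterated Borel and Laplace transforms. This requires exponential bounds that are locally uniform in $t$ at every stage. The second computes the field fixed by the generators, and then rebuilds part of the Galois correspondence, by means of differential ideals, over constants that are not differentially closed.

In the first section we replace the analytic half by Lemma~\ref{baire}. The summable series form a countable union of compact convex sets. By Baire's theorem, a holomorphic family stays in one of them on some polydisc, and Cauchy's formula then handles all the $t$-derivatives at once. No Borel or Laplace transform appears.

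In the second section we replace the algebraic half by linear algebra. We show that two common eigenvectors of the generators, with the same eigenvalues, have their ratio in the base field. Applied to the maximal minors of one matrix, this gives density directly.

We use the classical formal theory and the classical multisummation theorem, both without parameters, as does \cite{D}. We use no result of \cite{D}, no Galois correspondence, and not Ramis's theorem, which is the case $n=0$.

As in \cite{D}, the polydisc $U$ is shrunk beforehand, so that the objects in the statement exist. The appendix is not needed for the proof. It shows that the normalizations of \cite{D} suffice as soon as $A$ has a uniform radius of convergence, and that without this condition the Stokes matrices need not be meromorphic in $t$.

The setting and the generators are those of \cite{D}. Combining the theorems of Baire and Montel is a device that goes back to Osgood \cite{O}; Baire's theorem serves another purpose in \cite{MS}, Lemma~4.1. Replacing a stable subspace by its minors is Chevalley's device, and Loday-Richaud \cite{LR} proves Ramis's theorem through stable subspaces. The gluing of sums in Lemma~\ref{semi} is the usual step from the proof of that theorem.

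\section{Summation of formal solutions depending upon parameters.}

In \S\ref{fields} and \S\ref{formal} we fix the setting, and in \S\ref{classical} we state the classical facts we need. The analytic part of the proof is \S\ref{param}.

\subsection{The fields.}\label{fields}

Polydiscs are open and non empty. Let $\cO_U$ be the ring of holomorphic functions on $U$, and $\cM_U$ its fraction field, the field of meromorphic functions. Put $\hat K_U=\cM_U((z))$ and $\dt=\{\partial_{t_1},\dots,\partial_{t_n}\}$. Let $\cO_U(\{z\})$ be the ring of series in $\cO_U((z))$ that converge for each $t\in U$. Let $\cA_U$ be the subring of those that are holomorphic on $\{0<|z|<\rho\}\times U$ for some $\rho>0$.

The base field $K_U$ is the $(\pz,\dt)$-subfield of $\hat K_U$ generated by $\cO_U(\{z\})$. (In \cite{D} it is the fraction field of this ring. The Galois group is the same, since its elements commute with the derivations.) It has the following property:
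\begin{equation}\label{generic}
\text{if $f\in K_U$, every polydisc in $U$ contains a polydisc $V$ with $f\in\cA_V$.}
\end{equation}
For $f=\sum f_p(t)z^p\in\cO_U(\{z\})$, this is Baire's theorem applied to the closed sets $\{t: |f_p(t)|\le N^p\text{ for all }p\ge1\}$. The property is preserved by the field operations and the derivations.

Let $\mathbf E_U=\bigcup_{\nu\ge1}z^{-1/\nu}\cO_U[z^{-1/\nu}]$. We introduce symbols $\log$, $z^a$ for $a\in\cO_U$, and $e(q)$ for $q\in\mathbf E_U$. They are multiplied and differentiated like the functions $\log z$, $e^{a\log z}$ and $e^q$, and generate the $(\pz,\dt)$-ring
\begin{equation}\label{ring}
R_U=\bigoplus_{a\in\cO_U/\Z,\ q\in\mathbf E_U}\hat K_U[\log]\,z^a e(q).
\end{equation}
Replacing $\cO_U$ and $\cM_U$ by an algebraically closed field $C$ of characteristic $0$ gives the classical ring $R_C$. It has no nonzero proper $\pz$-ideal, it is a domain, and its fraction field has constants $C$ (\cite{VdPS}, \S3.2). Taking $C=\overline{\cM_U}$ and comparing coefficients, we see that $R_U$ is a domain whose fraction field has $\pz$-constants $\cM_U$.

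If the $z$-coefficients of all the series occurring in $y\in R_U$ are holomorphic on a polydisc $V$, then $y$ has a specialization $y_t\in R_\C$ at each $t\in V$. If $y\ne0$, then $y_t\neq0$ outside a countable union of proper analytic subsets of $V$, by \eqref{ring}.

\subsection{The formal solution.}\label{formal}

From now on we consider $\pz Y=AY$ with $A\in\mathrm M_m(\cO_U(\{z\}))$, together with a fundamental solution
$$F=\hat H\,z^{L}e(Q)\in\GL_m(R_U).$$
Here $\hat H\in\GL_m(\cM_U((z^{1/\nu})))$, the matrix $Q=\mathrm{Diag}(q_i)$ is a polynomial in $z^{-1/\nu}$ without constant term, $L=L(t)$ commutes with $Q$, and $z^L$ is defined through the Jordan decomposition. A \emph{singular direction} is a continuous function $d:U\to\R$ such that the leading term of some nonzero $q_i-q_j$ is positive on the ray $\arg z=d(t)$. We assume the following.
\begin{itemize}
\item[(a)] The matrix $L$, its eigenvalues, and the $z$-coefficients of $\hat H$ and $Q$ are holomorphic on $U$. The leading coefficient of $\det\hat H$ has no zero, so that every $F_t$ is a fundamental solution.
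\item[(b)] The leading coefficients of the nonzero $q_i-q_j$ have no zero, and distinct singular directions are distinct at every point of $U$.
\item[(c)] $A$ is holomorphic on $\{0<|z|<\rho\}\times U$ for some $\rho>0$.
\end{itemize}
Conditions (a) and (b) are the normalizations of \cite{D}, \S1.2 and \S1.4; for (c), see Example~\ref{runge}. The next lemma only says that the setting exists. See also \cite{D,Sch}.

\begin{lem}
After shrinking $U$, there is such an $F$, and \textup{(a)--(c)} hold.
\end{lem}

\begin{proof}
Condition (c) comes from \eqref{generic}. Over any field of constants of characteristic $0$, a solution $\hat Hz^Le(Q)$ exists after a finite extension of that field \cite{Le}. A finite extension of $\cM_U$ embeds in $\cM_V$ for some $V\subset U$. The singular directions are real analytic and finite in number modulo $2\pi\nu$, so only the infinitely many coefficients of $\hat H$ require an argument.

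Put $x=z^{1/\nu}$. Since $\pz\hat H=A\hat H-\hat H(L/z+\pz Q)$, each entry $\sum h_p(t)x^p$ of $\hat H$ is killed by an operator $\sum_{j\ge0}x^jP_j(x\partial_x,t)$ with $P_j\in\cO_U[x\partial_x]$ and $P_0\ne0$. Thus
$$P_0(p,t)h_p=-\sum_{j\ge1}P_j(p-j,t)h_{p-j}.$$
Shrink $U$ so that the roots of $P_0(\cdot,t)$ are bounded by some $p_0$, and then so that the $h_p$ with $p\le p_0$ are holomorphic. All the $h_p$ are then holomorphic.
\end{proof}

\subsection{Review of multisummation without parameters.}\label{classical}

Let $k_1<\dots<k_r$ be the degrees in $z^{-1}$ of the nonzero $q_i-q_j$; if there are none, take $r=k_1=1$. Let $\widetilde\C$ be the Riemann surface of the logarithm. For $d\in\R$ and an integer $N\ge1$, put
$$\Omega_{j,N}=\Big\{z\in\widetilde\C:\ |z|<\tfrac1N,\ |\arg z-d|<\tfrac{\pi}{2k_j}+\tfrac1N\Big\}.$$
Let $\cC_N\subset\C[[z^{1/\nu}]]\times\cO(\Omega_{r,N})$ be the set of pairs $(\hat f_1+\dots+\hat f_r,\ f_1+\dots+f_r)$, where $\hat f_j=\sum_l a_{j,l}z^{l/\nu}$, the function $f_j$ is holomorphic on $\Omega_{j,N}$, and
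\begin{equation}\label{gevrey}
\Big|f_j(z)-\sum_{l<p}a_{j,l}z^{l/\nu}\Big|\le N^{p+1}(p!)^{1/(\nu k_j)}|z|^{p/\nu}\qquad(z\in\Omega_{j,N},\ p\ge0).
\end{equation}
A series $\hat f\in\C((z^{1/\nu}))$ is \emph{$d$-summable with sum $\Sigma_d\hat f=f$} if, after subtracting its polar part from both, the pair $(\hat f,f)$ lies in some $\cC_N$. By Balser's decomposition theorem, this is the usual Borel--Laplace multisummability in the variable $z^{1/\nu}$, in which the levels $\nu k_j$ are positive integers. For this and for the two facts below, see \cite{B}, Chapter~6, and \cite{BBRS,MR}.
\begin{itemize}
\item[(S1)] The $d$-summable series form a $\pz$-field $\mathbf S_d$. The sum depends only on the series and is asymptotic to it. The map $\Sigma_d$ is a morphism of $\pz$-algebras that extends the summation of convergent series.
\item[(S2)] Fix $t$. If $d$ is not singular at $t$, the entries of $\hat H_t$ lie in $\mathbf S_d$. With $H^d(\cdot,t)=\Sigma_d\hat H_t$, the fundamental solution $F^d=H^dz^Le^Q$ is unchanged, up to analytic continuation, as long as $d$ crosses no singular direction.
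\end{itemize}
The \emph{Stokes matrix} of a singular direction $d(t)$ is defined, for each $t$, by $F^{d^+}=F^{d^-}St_{d(t)}$, with $d^-<d(t)<d^+$ close to $d(t)$.

Sending each symbol to the function it names extends $\Sigma_d$ to the subring $R^d$ of $R_\C$ generated by $\mathbf S_d$ and the symbols. This extension is \emph{injective}. Indeed $R_\C=\C((z^{1/\nu}))\otimes_{\mathbf S_d}R^d$, so the kernel generates a proper $\pz$-ideal of $R_\C$.

\subsection{Multisummation with parameters.}\label{param}

\begin{lem}\label{baire}
Let $\hat h\in\cO_V((z^{1/\nu}))$ satisfy $\hat h_t\in\mathbf S_d$ for every $t$ in the polydisc $V$, and put $h^d(\cdot,t)=\Sigma_d\hat h_t$. There are a polydisc $V'\subset V$ and an integer $N$ such that $h^d$ is holomorphic on $\Omega_{r,N}\times V'$ and, for all $t\in V'$ and all multi-indices $\beta$,
$$(\pt^\beta\hat h)_t\in\mathbf S_d,\qquad \Sigma_d(\pt^\beta\hat h)_t=\pt^\beta h^d(\cdot,t).$$
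\end{lem}

\begin{proof}
We may discard the polar part. We use coefficientwise convergence for series and compact convergence for functions. The set $\cC_N$ is convex and stable under multiplication by scalars of modulus at most $1$. It is compact by Montel's theorem, since \eqref{gevrey} bounds $f_j$ and each $a_{j,l}$, and passes to limits. Its first projection $\mathrm{pr}$ is injective by (S1), hence a homeomorphism onto a compact set.

The sets $\{t:\hat h_t\in\mathrm{pr}(\cC_N)\}$ are therefore closed, and they cover $V$. By Baire's theorem, one of them contains a compact polydisc $\overline{V'}$. The map $t\mapsto(\hat h_t,h^d(\cdot,t))$ is then continuous from $\overline{V'}$ to $\cC_N$.

For $t\in V'$, write Cauchy's formula as $\pt^\beta g(t)=\int g\,d\mu_{\beta,t}$, where $\mu_{\beta,t}$ is a complex measure on the distinguished boundary of $V'$. Applying it to the coefficients of $\hat h$ gives
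$$\Big((\pt^\beta\hat h)_t,\ \int h^d(\cdot,u)\,d\mu_{\beta,t}(u)\Big)=\int\big(\hat h_u,h^d(\cdot,u)\big)\,d\mu_{\beta,t}(u).$$
The right side lies in $\|\mu_{\beta,t}\|\,\cC_N$, because its Riemann sums do. So $(\pt^\beta\hat h)_t$ is $d$-summable with sum $\int h^d(\cdot,u)\,d\mu_{\beta,t}(u)$. For $\beta=0$, this says that $h^d$ is the Cauchy integral of a continuous function, so it is holomorphic. For general $\beta$, the integral is then $\pt^\beta h^d(\cdot,t)$.
\end{proof}

For a $\dt$-field $k$, let $k\{X\}$ be the ring of polynomials over $k$ in the entries of an $m\times m$ matrix $X$ and of its derivatives $\pt^\beta X$.

\begin{propo}\label{transfer}
Let $d\in\R$ be non singular at every point of a polydisc $V\subset U$, and let $P\in K_U\{X\}$. After shrinking $V$, the matrix $F^d$ is holomorphic in $(z,t)$, and
$$P(F)_t\in R^d,\qquad \Sigma_d\big(P(F)_t\big)=P(F^d)(\cdot,t)\qquad(t\in V).$$
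In particular, $P(F)=0$ if and only if $P(F^d)=0$.
\end{propo}

\begin{proof}
Shrink $V$ so that the coefficients of $P$ lie in $\cA_V$, those of $z^L$ are holomorphic, and Lemma~\ref{baire} applies to every entry of $\hat H$. By Leibniz's rule, $P(F)$ is a polynomial over $\cA_V$ in the entries of the $\pt^\beta\hat H$ and in the symbols. The function $P(F^d)$ is the same polynomial in the entries of the $\pt^\beta H^d$ and in the corresponding functions. The formula follows from the lemma, as $\Sigma_d$ is a ring morphism. The last assertion holds because $\Sigma_d$ is injective and a nonzero element has a nonzero specialization.
\end{proof}

By (b), every point of $U$ lies in a polydisc $V$ that admits a \emph{subdivision}. By this we mean an increasing sequence $(d_l)_{l\in\Z}$ of real numbers, non singular throughout $V$, such that $d_{l+s}=d_l+2\pi\nu$ for some $s$, and each interval $]d_{l-1},d_l[$ has length less than $\pi/(2k_r)$ and contains at most one singular direction. We then have
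\begin{equation}\label{period}
F^{d_l}=F^{d_{l-1}}S_l,\qquad F^{d_{l+s}}(e^{2i\pi\nu}z,t)=F^{d_l}(z,t)M,\qquad M=e^{2i\pi\nu L},
\end{equation}
where each $S_l$ is a Stokes matrix or the identity, and every Stokes matrix occurs. By Proposition~\ref{transfer}, the matrices $S_1,\dots,S_s$ are holomorphic on a smaller polydisc. So are the others, since $S_{l+s}=M^{-1}S_lM$. After shrinking $U$ a last time, we may thus assume the following, without which the density theorem has no meaning.
\begin{itemize}
\item[(d)] Each Stokes matrix agrees, on a dense open subset of $U$, with an element of $\GL_m(\cM_U)$.
\end{itemize}

\section{The density theorem.}

In this section $U$ is any polydisc satisfying (a)--(d), and it no longer changes. We define the generators in \S\ref{gens}, describe their common eigenvectors in \S\ref{eigen}, and conclude in \S\ref{end}.

\subsection{The generators.}\label{gens}

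The ring $K_U\{F\}=\{P(F):P\in K_U\{X\}\}$ is stable under $\pz$ and $\dt$. Let $\widetilde{K_U}$ be its fraction field. The \emph{parameterized differential Galois group}
$$G=Aut_{\pz}^{\dt}\big(\widetilde{K_U}\big|K_U\big)$$
consists of the automorphisms of $\widetilde{K_U}$ that fix $K_U$ and commute with all the derivations. We identify $\sigma\in G$ with the matrix $F^{-1}\sigma(F)\in\GL_m(\cM_U)$, so that $\sigma(P(F))=P(F\sigma)$. A subgroup of $G$ is \emph{Kolchin-dense} if every $P\in\cM_U\{X\}$ that vanishes on it vanishes on $G$.

The \emph{monodromy} $\hat m$ is the $\hat K_U$-automorphism of $R_U$ given by
$$\log\mapsto\log+2i\pi,\qquad z^a\mapsto e^{2i\pi a}z^a,\qquad e(q(z,t))\mapsto e(q(e^{2i\pi}z,t)).$$
For a character $\alpha:\mathbf E_U\to\C^*$, let $\tau_\alpha$ multiply the summand of \eqref{ring} of index $(a,q)$ by $\alpha(q)$. The $\tau_\alpha$ form the \emph{exponential torus}. All these automorphisms commute with the derivations and fix $K_U$. So they multiply $F$ on the right by elements of $\GL_m(\cM_U)$, and induce elements of $G$.

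\begin{lem}\label{stokes}
Every Stokes matrix $S$ belongs to $G$.
\end{lem}

\begin{proof}
On a small polydisc, $F^{d^+}=F^{d^-}S$ with $d^\pm$ constant. Let $P\in K_U\{X\}$. Proposition~\ref{transfer}, applied to $P(X)$ and to $P(XS)$, gives
$$P(F)=0\iff P(F^{d^+})=0\iff P(F^{d^-}S)=0\iff P(FS)=0.$$
Hence $P(F)\mapsto P(FS)$ is a well defined $K_U$-automorphism of $K_U\{F\}$ that commutes with $\dt$. It commutes with $\pz$ because $\pz(FS)=AFS$, and it extends to $\widetilde{K_U}$.
\end{proof}

Fix a polydisc $V\subset U$ with a subdivision $(d_l)$. Fix also a character $\alpha$ that is injective on the free abelian group $\sum\Z q_i$; it exists because $\C^*$ is divisible and has infinite rank. Let
$$\Gamma=\langle\hat m,\tau_\alpha,S_1,\dots,S_s\rangle\subset G.$$

\subsection{Common eigenvectors.}\label{eigen}

\begin{lem}\label{semi}
Let $y=P(F)\ne0$, with $P\in\cM_U\{X\}$. Assume that $\gamma(y)=\chi(\gamma)y$ with $\chi(\gamma)\in\cM_U$ for every $\gamma\in\Gamma$. Then $y=h\,z^ae(q)$, where $h\in K_U$, and where $q$ and the class of $a$ modulo $\Z$ depend only on $\chi$.
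\end{lem}

\begin{proof}
(1) \emph{The form of $y$.} Write $y=\sum p_{a,q}(\log)z^ae(q)$ according to \eqref{ring}. Every $q$ that occurs lies in $\sum\Z q_i$ and satisfies $\alpha(q)=\chi(\tau_\alpha)$. So only one occurs, and $\hat m$ must fix $e(q)$. Then
$$e^{2i\pi a}p_{a,q}(\log+2i\pi)=\chi(\hat m)\,p_{a,q}(\log).$$
The leading coefficients give $e^{2i\pi a}=\chi(\hat m)$, so only one class $a$ occurs. The polynomial $p_{a,q}$ is then periodic, hence equal to some $h=\sum h_p(t)z^p\in\hat K_U$.

\smallskip
(2) \emph{Convergence on a small polydisc.} Shrink $V$ so that the $\chi(S_l)$ are holomorphic and Proposition~\ref{transfer} applies, in the directions $d_0,\dots,d_s$, to $P$ and to the polynomials $P(XS_l)-\chi(S_l)P(X)$. For $t\in V$, the series $h_t$ is then $d_l$-summable, with sum
$$f_l=P(F^{d_l})z^{-a}e^{-q},\qquad\text{and}\qquad f_l=\chi(S_l)f_{l-1}.$$
Two consecutive sums are proportional and have the same asymptotic expansion $h_t$ on a common sector, and both vanish if $h_t=0$. So they are equal. Since moreover $f_s(e^{2i\pi\nu}z)=f_0(z)$, the $f_l$ glue to a single-valued function of $z^{1/\nu}$ on a punctured disc, asymptotic to $h_t$. Hence $h_t$ converges.

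\smallskip
(3) \emph{Return to $U$.} Fix $0<\rho_0<\rho$. By (c), the solution $Y$ with $Y(\rho_0,t)=I$ is holomorphic on $\{z\in\widetilde\C:|z|<\rho\}\times U$. On $V$ we have $F^{d_0}=YC(t)$ with $C$ holomorphic. Expanding $P(YC)$ gives a finite sum
$$h(z,t)=\sum_j c_j(t)\varphi_j(z,t)\qquad(t\in V),$$
where $c_j\in\cO_V$, and $\varphi_j$ is $z^{-a}e^{-q}$ times a differential monomial in $Y$. In particular $h_t$ continues analytically to $0<|z|<\rho$, so it converges there. Cauchy's formula gives, for all $p\in\Z$,
$$h_p=\sum_j c_j\varphi_{j,p},\qquad\text{where}\quad \varphi_{j,p}=\frac{1}{2\pi}\int_0^{2\pi}\frac{\varphi_j(\rho_0e^{i\theta},\cdot)}{(\rho_0e^{i\theta})^p}\,d\theta\in\cO_U.$$
This linear system for the $c_j$ has coefficients in $\cM_U$ and a solution in the extension field $\cM_V$. So it has a solution $(b_j/b)$ with $b_j,b\in\cO_U$. Then $bh_p=\sum b_j\varphi_{j,p}=O(\rho_0^{-p})$ locally uniformly on $U$. Thus $bh\in\cA_U$ and $h\in K_U$.
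\end{proof}

\subsection{Proof of density.}\label{end}

\begin{theo}[Dreyfus]\label{main}
The monodromy, the exponential torus and the Stokes operators generate a Kolchin-dense subgroup of $Aut_{\pz}^{\dt}\big(\widetilde{K_U}\big|K_U\big)$. In fact, the finitely generated subgroup $\Gamma$ is already dense.
\end{theo}

\begin{proof}
Let $P\in\cM_U\{X\}$ vanish on $\Gamma$. Let $v(X)$ be the column of all differential monomials whose order and degree are at most those of $P$. The substitution $X\mapsto FX$ is invertible and increases neither order nor degree. Hence $v(FX)=Tv(X)$ for an invertible matrix $T$ over $\widetilde{K_U}$.

Choose $\gamma_1,\dots,\gamma_\ell\in\Gamma$ such that the $v(\gamma_j)$ form a basis of the $\cM_U$-span of $v(\Gamma)$, and consider the matrix of rank $\ell$
$$\Phi=\big(v(F\gamma_1),\dots,v(F\gamma_\ell)\big)=T\big(v(\gamma_1),\dots,v(\gamma_\ell)\big).$$
For $\gamma\in\Gamma$, the columns of $\gamma(\Phi)$ are the $Tv(\gamma\gamma_j)$. So $\gamma(\Phi)=\Phi C_\gamma$ with $C_\gamma\in\mathrm M_\ell(\cM_U)$, and $\gamma$ multiplies every $\ell\times\ell$ minor of $\Phi$ by the same factor $\det C_\gamma$. By Lemma~\ref{semi}, the ratios of the nonzero minors lie in $K_U$. Let $\Phi_0$ be an invertible $\ell\times\ell$ submatrix of $\Phi$. By Cramer's rule, $Z=\Phi\Phi_0^{-1}$ has its entries in $K_U$.

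The $\widetilde{K_U}$-span of the columns of $\Phi$ is also spanned by those of $Z$, so it is stable under $G$. It contains $v(F)=Tv(I)$. For every $\sigma\in G$, it therefore contains $\sigma(v(F))=Tv(\sigma)$. Thus $v(\sigma)$ is a linear combination of the $v(\gamma_j)$. Since $P(X)$ is a linear form in $v(X)$ and $P(\gamma_j)=0$, we get $P(\sigma)=0$.
\end{proof}

\begin{rem}
The same matrix gives the fixed field of $\Gamma$, which \cite{D} uses for the global theorem. Let $g=P_1(F)/P_2(F)$ be fixed by $\Gamma$, and take $v$ so long that $P_i=\lambda_i\circ v$ for linear forms $\lambda_i$ over $K_U$. Then $\lambda_1Z=g\,\lambda_2Z$ and $\lambda_2Z\ne0$, so $g\in K_U$.
\end{rem}

\appendix
\section{The choice of the polydisc.}

We show here that the last shrinking of $U$, in \S\ref{param}, was only a convenience, whereas (c) cannot be omitted. The first step below is Levinson's method \cite{Lev}. The second is a form of the uniqueness of the Stokes cocycle, see \cite{BJL,LR}.

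\begin{propo}
Conditions \textup{(a)--(c)} imply \textup{(d)}. Hence Theorem~\ref{main} holds on every polydisc satisfying \textup{(a)--(c)}.
\end{propo}

\begin{proof}
Let $t_0\in U$. Take a small polydisc $V\ni t_0$ with a subdivision such that no leading term of a nonzero $q_i-q_j$ is purely imaginary on a ray $\arg z=d_l$. Write $i\prec_l j$ if $e^{q_i-q_j}\to0$ as $z\to0$ on this ray. Let $\mathcal N_l$ be the group of matrices $B$ with $(B-I)_{ij}=0$ unless $i\prec_l j$. Let $\mathcal T_l\subset\mathcal N_{l-1}\cap\mathcal N_l$ be the set of $B$ with $(B-I)_{ij}=0$ unless $q_j-q_i$ has a singular direction in $]d_{l-1},d_l[$. Classically, $S_l(t)\in\mathcal T_l$ for each $t$ (\cite{VdPS}, Chapter~8).

\smallskip
(1) \emph{There is a solution $Y_l$, holomorphic in $t$ near $t_0$, with $Y_l\in F^{d_l}\mathcal N_l$ for each $t$.} Fix $N$ large compared with $\|L\|$, and let $H_0$ be a sufficiently long truncation of $\hat H$. The matrix $Y_l=H_0(I+u)z^Le^Q$ is a solution if
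$$z\pz u-[z\pz Q,u]=[L,u]+W(I+u),$$
where $W=H_0^{-1}(zAH_0-z\pz H_0)-L-z\pz Q$ is holomorphic and $O(z^N)$. On a short initial segment of the ray $\arg z=d_l$, we solve
$$u_{ij}(z)=\int^z e^{(q_i-q_j)(z)-(q_i-q_j)(\zeta)}\big([L,u]+W(I+u)\big)_{ij}(\zeta)\,\frac{d\zeta}{\zeta},$$
integrating from the outer end if $i\prec_l j$, and from $0$ otherwise. The exponential is bounded by $|z/\zeta|^{2N}$ in the first case and by $1$ in the second. In both cases the integral operator has norm at most $1/N$ for the norm $\sup|z|^{-N}|u_{ij}|$. So the right side is a contraction, uniformly in $t$, and its fixed point is holomorphic in $t$. Finally, $B=(F^{d_l})^{-1}Y_l$ satisfies $e^Q(B-I)e^{-Q}=z^{-L}O(z^N)z^L\to0$, so $B\in\mathcal N_l$.

\smallskip
(2) \emph{Fix $t$. If $B_l\in\mathcal N_l$ and $S_l'=B_{l-1}^{-1}S_lB_l\in\mathcal T_l$ for all $l$, then all $B_l=I$.} Give the $(i,j)$ entry of $B_l$ the weight $w_{ij}(l)=\mathrm{Re}\,(q_j-q_i)(z_l,t_0)$, where $z_l$ has argument $d_l$ and a fixed small modulus. The weights take finitely many values, satisfy $w_{ij}=w_{ip}+w_{pj}$, and are positive exactly when $i\prec_l j$.

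Suppose that $(B_l)_{ij}$ is a nonzero off-diagonal entry of least weight. Let $l'=l\pm1$ be the neighbour on the side away from the nearest singular direction of $q_j-q_i$. Then $w_{ij}(l')<w_{ij}(l)$. Say $l'=l-1$, the other case being symmetric. We have $(S_l)_{ij}=(S_l')_{ij}=0$, and
$$\sum_p(S_l)_{ip}(B_l)_{pj}=\sum_p(B_{l-1})_{ip}(S_l')_{pj}.$$
Any nonzero term other than $(B_l)_{ij}$ would contain an off-diagonal entry of $B_l$ or $B_{l-1}$ of smaller weight. So $(B_l)_{ij}=0$, a contradiction.

\smallskip
(3) Choose $Y_0,\dots,Y_{s-1}$ by (1), and define the other $Y_l$ by the periodicity rule in \eqref{period}. The conditions
$$X_l\in\mathcal N_l,\qquad X_{l+s}=M^{-1}X_lM,\qquad X_{l-1}^{-1}Y_{l-1}^{-1}Y_lX_l\in\mathcal T_l$$
form a polynomial system over $\cO_V$ in the entries of $X_0,\dots,X_{s-1}$. By (2), its only solution at each $t$ is $X_l=Y_l^{-1}F^{d_l}$. It therefore has exactly one solution over $\overline{\cM_V}$, since a Nullstellensatz identity, or two distinct solutions, could be specialized at some $t$. Being unique, this solution is defined over $\cM_V$. Hence each $S_l$ agrees with a meromorphic matrix outside a proper analytic subset of $V$. These matrices have determinant $1$, and they glue over $U$.
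\end{proof}

\begin{ex}\label{runge}
Let $U$ be the unit disc. Put $p_0=0$. By Runge's theorem, for $j\ge1$ there is a polynomial $p_j$ such that, on $U$, $|p_j-1|<1/j!$ where $\mathrm{Re}\,t\ge0$ and $|p_j|<1/j!$ where $\mathrm{Re}\,t\le-1/j$. Let
$$\hat h=\sum_{j\ge1}j!\,p_j(t)z^{j+1},\qquad f=z^2\pz\hat h-\hat h=\sum_{j\ge1}j!\,(p_{j-1}-p_j)z^{j+1}.$$
Then $f\in\cO_U(\{z\})$, and (a) and (b) hold for
$$A=z^{-2}\begin{pmatrix}1&f\\0&0\end{pmatrix},\qquad F=\begin{pmatrix}1&\hat h\\0&1\end{pmatrix}\begin{pmatrix}e(-1/z)&0\\0&1\end{pmatrix}.$$
The Stokes matrices at $t$ are all trivial exactly when $\hat h_t$ converges, that is, when $\mathrm{Re}\,t<0$. So (d) fails on $U$.
\end{ex}

\end{document}
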